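\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\fra{\mathfrak{a}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Resolutions of bounded complexity]{Resolutions of bounded complexity: ascending chain conditions for log discrepancies and jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shokurov's ACC Conjecture for minimal log discrepancies, in every dimension, for pairs having a log resolution whose discrepancies lie in a bounded number of classes modulo $\ZZ$. We bound discrepancies and Cartier indices explicitly in terms of the number of exceptional divisors. We also prove an Ascending Chain Condition for jumping numbers on varieties with arbitrary singularities, when each divisor on the resolution has a bounded number of neighbors.
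\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero. A \emph{pair} $(X,B)$ consists of a normal quasi-projective variety $X$ and an effective $\RR$-divisor $B$ such that $K_X+B$ is $\RR$-Cartier. A \emph{log resolution} of the pair is a projective birational morphism $\pi\colon Y\to X$, with $Y$ smooth, such that the exceptional divisors and the components of the strict transform of $B$ form a simple normal crossing divisor $E=\sum_jE_j$. The \emph{log discrepancies of $\pi$} are the numbers $a_j$ defined by
$$K_Y+\sum_j(1-a_j)E_j=\pi^*(K_X+B).$$
The pair is log canonical if all $a_j\geq 0$. For a point $p\in X$ of positive codimension, $\mld_p(X,B)$ is the infimum of the log discrepancies of the divisors over $X$ with center $\overline{\{p\}}$. We write ACC and DCC for the Ascending and the Descending Chain Condition.

\begin{theorem}\label{main}
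Fix positive integers $n$ and $N$, and a set $\Lambda\subseteq[0,1]$ satisfying the DCC. Consider the $n$-dimensional log canonical pairs $(X,B)$ with coefficients in $\Lambda$, equipped with a log resolution whose log discrepancies $a_j$ lie in at most $N$ classes modulo $\ZZ$.
\begin{enumerate}
\item[i)] The set of all $a_j$ that occur contains no bounded, strictly increasing, infinite sequence.
\item[ii)] The set of all $\mld_p(X,B)$ that occur satisfies the ACC.
\end{enumerate}
\end{theorem}

The ACC for log canonical thresholds was proved on smooth varieties by Ein and Musta\c{t}\u{a} \cite{EM} (see also \cite{dFEM}), and in general by Hacon, M$^{\rm c}$Kernan and Xu \cite{HMX}. The motivation in \cite{EM} is the Termination of Flips Conjecture, which is still open. Shokurov \cite{Sho3} reduced it to the lower semicontinuity and the ACC of minimal log discrepancies. Semicontinuity has recently been established by Landi \cite{Lan}. What remains is assertion ii) above with no hypothesis on the resolution. We do not prove that conjecture, and the results in this note are partial.

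The conjecture is known for surfaces \cite{Ale}, for toric pairs \cite{Bor}, \cite{Amb}, for exceptional singularities \cite{HLS}, for terminal threefold pairs \cite{HLL}, and on smooth threefolds \cite{Kwk}. The results closest to ours are those of Nakamura \cite{Nak}, who fixes the Gorenstein index and a finite set of exponents, and of Chen and Lin \cite{CL}, who treat bounded families. In Theorem~\ref{main} neither the index nor the embedding dimension is bounded, as the cones over rational normal curves show already for $N=1$. Moreover, part i) applies to all divisors on the resolution, whether or not they compute a minimal log discrepancy. The same method gives explicit bounds.

\begin{theorem}\label{bounds}
Let $\pi\colon Y\to X$ be a log resolution of an $n$-dimensional log canonical pair $(X,B)$.
\begin{enumerate}
\item[i)] If the $a_j$ take at most $N$ values, then $a_j\leq(4n+2)^N$ for all $j$.
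\item[ii)] Suppose that $B=0$, that $\pi$ has $N$ exceptional divisors, and that all $a_j\geq\epsilon$, where $0<\epsilon\leq 1$. Then the group of $\QQ$-Cartier Weil divisors on $X$ modulo Cartier divisors has order at most $\lceil(4n+2)/\epsilon\rceil^N$.
\end{enumerate}
\end{theorem}

In particular, the resolutions as in ii) have only finitely many possible lists of discrepancies, once $n$, $N$ and $\epsilon$ are given.

Our last result concerns thresholds, and it needs no assumption on the singularities. Let $\fra$ be a nonzero proper ideal on an arbitrary variety $X$. By a \emph{log resolution of $(X,\fra)$} we mean a projective birational morphism $\pi\colon Y\to X$, with $Y$ smooth and $\fra\cdot\cO_Y=\cO_Y(-F)$, for which there is an effective divisor $G$ such that $-G$ is $\pi$-ample and $F+G$ has simple normal crossing support. Hironaka's construction gives such resolutions. The \emph{multiplier modules}
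$$\cJ(\omega_X,\fra^t)=\pi_*\cO_Y(K_Y-\lfloor tF\rfloor)$$
do not depend on $\pi$, and the numbers $t>0$ at which they change are the \emph{jumping numbers}. The first of these is the rational threshold studied in \cite{ST}. When $X$ is Gorenstein with rational singularities, they are the usual jumping numbers of multiplier ideals \cite{ELSV}, and the first one is the log canonical threshold.

\begin{theorem}\label{jump}
Fix positive integers $n$, $N$ and $\ell$. Consider those $(X,\fra)$, with $\dim(X)=n$, that have a log resolution with the following property: for each component $E_0$ of $F$, the components of $F$ meeting $E_0$ have at most $N$ different multiplicities in $F$. Then the set of their $\ell$-th jumping numbers satisfies the ACC.
\end{theorem}

In all three proofs, Diophantine approximation produces a line bundle on $Y$ that is numerically very small. For the first two theorems we show that this line bundle is trivial on every step of a Minimal Model Program over $X$. Playing integrality against Kawamata's bound for the length of an extremal ray \cite{Kaw} is an idea of Shokurov (see \cite{Sho2}, and \S3 in \cite{Bir}). Topological bounds for such programs in low dimensions are studied in \cite{HLZ}. For Theorem~\ref{jump} we use the polynomial behavior of Euler characteristics, as in the Nonvanishing Theorem \cite{Sho1}. For integer translates of a jumping number, this behavior appears in \cite{Pan}.

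\section{Descending small line bundles}

We use the following standard facts. Let $(V,\Theta)$ be a $\QQ$-factorial klt pair of dimension $n$, projective and birational over a normal quasi-projective variety $X$.
\begin{enumerate}
\item[(a)] Every $(K_V+\Theta)$-negative extremal ray $R$ over $X$ contains a curve $C$ with $(K_V+\Theta)\cdot C\geq-2n$. A Cartier (or $\RR$-Cartier) divisor that is zero on $R$ is the pull-back of a Cartier (or $\RR$-Cartier) divisor by the contraction of $R$ (see \cite{Kaw}, and Thm.~1.1 in \cite{Fuj}).
\item[(b)] Some finite sequence of $(K_V+\Theta)$-flips and divisorial contractions over $X$ ends with a model on which the log canonical divisor is nef over $X$ (Cor.~1.4.2 in \cite{BCHM}).
\item[(c)] If $(V,\Theta')$ is another klt pair, and $K_V+\Theta'$ is nonpositive on the ray of such a step, then the transform of this pair is klt (Lemma~3.38 in \cite{KM}).
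\item[(d)] If an $\RR$-divisor $D$ on $V$ is nef over $X$, and its push-forward to $X$ is $\leq 0$, then $D\leq 0$ (Lemma~3.39 in \cite{KM}).
\end{enumerate}

Fix a log resolution $\pi\colon Y\to X$ of an $n$-dimensional pair $(X,B)$. We put $M=2n+1$, and we write $\equiv$ for numerical equivalence over $X$. Choose $\Delta=\sum_jd_jE_j$ with $0\leq d_j<1$. We then have
\begin{equation}\label{eq_c}
K_Y+\Delta\equiv\sum_jc_jE_j,\qquad\text{where }c_j=a_j+d_j-1.
\end{equation}
We say that $\Delta$ is \emph{admissible} if $c_j\leq 0$ whenever $E_j$ is not exceptional. A Cartier divisor $L$ on $Y$ is \emph{small} with respect to $\Delta$ if
$$L\equiv\lambda(K_Y+\Delta)+Z,$$
where $0\leq\lambda\leq 1/M$, and $Z$ is an $\RR$-divisor supported on $E$ such that both $\Delta+MZ$ and $\Delta-MZ$ have coefficients in $[0,1)$.

\begin{proposition}\label{key}
Suppose that $\Delta$ is admissible, and let $Y'$ be the result of a $(K_Y+\Delta)$-program over $X$ as in {\rm (b)}.
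\begin{enumerate}
\item[i)] Every $E_j$ with $c_j>0$ is contracted on $Y'$.
\item[ii)] The transform on $Y'$ of a small Cartier divisor is Cartier.
\item[iii)] Suppose that $D=\sum_jx_jE_j$ is numerically equivalent over $X$ to a real linear combination of small Cartier divisors. If $x_j\geq 0$ for all $j$ with $c_j\leq 0$, then $x_j\geq 0$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the program as $Y=Y_0\dashrightarrow\cdots\dashrightarrow Y_r=Y'$, and use a superscript $(i)$ for transforms on $Y_i$. By (a), numerical equivalences over $X$ are preserved at each step. Thus the transform of $\sum_jc_jE_j$ on $Y'$ is nef over $X$. Its push-forward to $X$ is $\leq 0$ by admissibility, so (d) gives i).

Let $L$ be small, and put $\Theta_{\pm}=\Delta\pm MZ$. The pairs $(Y,\Theta_\pm)$ are klt, and
\begin{equation}\label{eq_theta}
K_Y+\Theta_\pm\equiv(1\mp M\lambda)(K_Y+\Delta)\pm ML,
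\end{equation}
with $1\mp M\lambda\geq 0$. We show by induction that $L^{(i)}$ is Cartier, that both pairs $(Y_i,\Theta_\pm^{(i)})$ are klt, and that $L^{(i)}$ is zero on the ray $R$ of the next step.

Assume that the first two assertions hold on $Y_i$. If $L^{(i)}\cdot R<0$, then (\ref{eq_theta}) shows that $R$ is negative for $K_{Y_i}+\Theta_+^{(i)}$. Let $C$ be the curve given by (a) for this pair. Since $L^{(i)}\cdot C$ is a negative integer, we get
$$-2n\leq(K_{Y_i}+\Theta_+^{(i)})\cdot C\leq M(L^{(i)}\cdot C)\leq-(2n+1),$$
a contradiction. The case $L^{(i)}\cdot R>0$ is excluded in the same way, using $\Theta_-$. Therefore $L^{(i)}\cdot R=0$. By (a), the divisor $L^{(i)}$ descends to a Cartier divisor on the base of the contraction, hence $L^{(i+1)}$ is Cartier. By (\ref{eq_theta}), both $K_{Y_i}+\Theta_\pm^{(i)}$ are nonpositive on $R$, so (c) completes the induction step. In particular, we have ii).

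It follows that a divisor $D$ as in iii) is zero on the ray of every step. Hence $D$ and $D^{(r)}$ have the same pull-back to a common resolution of $Y$ and $Y'$. By i) and our hypothesis, $D^{(r)}$ is effective, and therefore so is $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
For i), take $d_j=1/2$ if $E_j$ is exceptional, and $d_j=\min\{1/2,1-a_j\}$ otherwise. Then $\Delta$ is admissible. For each $j$, either $c_j=0$, or $d_j=1/2$ and $c_j=a_j-1/2$. In particular, all $c_j\geq-1/2$, and the nonzero $c_j$ take at most $N$ values.

Put $Q=2M=4n+2$. By Dirichlet's Theorem, there is an integer $q$ with $1\leq q\leq Q^N$ such that for $\lambda=q/(MQ^N)$ we have integers $w_j$ with
$$|\lambda c_j-w_j|<1/Q\quad\text{for all }j.$$
Let $W=\sum_jw_jE_j$. We have $W\equiv\lambda(K_Y+\Delta)+Z$, where $Z=\sum_j(w_j-\lambda c_j)E_j$. The coefficients of $MZ$ have absolute value $<1/2$, and they vanish unless $d_j=1/2$. Since $\lambda\leq 1/M$, the divisor $W$ is small.

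If $c_j\leq 0$, then $|\lambda c_j|\leq 1/Q$, so that $w_j=0$. Applying Proposition~\ref{key} iii) to both $W$ and $-W$, we get $W=0$. Therefore $c_j<1/(\lambda Q)\leq Q^N/2$ for all $j$. As $a_j\leq\max\{1,c_j+1/2\}$, this proves i).

For ii), take $d_j=1-\epsilon/2$ for all $j$. Then all $c_j>0$, so $\pi'\colon Y'\to X$ has no exceptional divisors. If $D$ is a $\QQ$-Cartier Weil divisor on $X$, let $e_j(D)$ be the coefficient of $E_j$ in $\pi^*D$. We claim that $D$ is Cartier as soon as there are integers $w_j$ with
$$|e_j(D)-w_j|<\frac{\epsilon}{4n+2}\quad\text{for all }j.$$
Indeed, put $Z=\sum_j(w_j-e_j(D))E_j$. The divisor $L=\pi^*D+Z$ is integral, and it is small, with $\lambda=0$. Its transform on $Y'$ is $\pi'^*D$, which is thus Cartier by Proposition~\ref{key} ii). Since $Y'$ is klt and $K_{Y'}=\pi'^*K_X$, the relative Basepoint-free Theorem (Thm.~3.24 in \cite{KM}) shows that $m\pi'^*D$ is $\pi'$-free for all $m\gg 0$. Being numerically trivial over $X$, these divisors descend to Cartier divisors on $X$. Taking two consecutive values of $m$ proves the claim.

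Now divide $(\RR/\ZZ)^N$ into $\lceil(4n+2)/\epsilon\rceil^N$ equal half-open cubes. By the claim, two divisors whose vectors $(e_j)_j$ fall in the same cube differ by a Cartier divisor.
\end{proof}

\begin{remark}
Exponential growth in $N$ cannot be avoided in Theorem~\ref{bounds} i). Blow up a point on a smooth surface, then a point on the exceptional curve, and from then on the intersection of the two newest curves. The log discrepancies are the Fibonacci numbers $2,3,5,8,\ldots$
\end{remark}

\section{The ACC for log discrepancies}

Since the limit of a sequence of log discrepancies may be irrational, we need approximations from all sides. The next lemma is well known.

\begin{lemma}\label{dioph}
Given $v\in\RR^h$ and $\delta>0$, there are positive integers $q_1,\ldots,q_r$, vectors $w_1,\ldots,w_r\in\ZZ^h$, and positive real numbers $\tau_1,\ldots,\tau_r$, such that
$$\|q_iv-w_i\|_\infty<\delta\ \text{ for all }i,\qquad\text{and}\qquad\sum_i\tau_i(q_iv-w_i)=0.$$
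\end{lemma}

\begin{proof}
The closure in $(\RR/\ZZ)^h$ of the set of positive multiples of $v$ is a closed subsemigroup of a compact group, hence a closed subgroup. Near the origin it agrees with a linear subspace $H\subseteq\RR^h$. Therefore the vectors $qv-w$, with $q\geq 1$ and $w\in\ZZ^h$, that lie in a small ball around $0$ form a dense subset of the intersection of this ball with $H$. The origin is a convex combination of finitely many of them.
\end{proof}

The following statement is stronger than what we need, since it puts no bound on the number of classes modulo $\ZZ$.

\begin{proposition}\label{gap}
Fix $n$, a set $\Lambda\subseteq[0,1]$ satisfying the DCC, and a finite set $S\subset[0,1)$ containing $0$. There is $\eta>0$ with the following property. Suppose that $(X,B)$ is an $n$-dimensional log canonical pair with coefficients in $\Lambda$, and that the log discrepancies of some log resolution can be written as
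$$a_j=s_j+x_j,\qquad\text{with }s_j\in S+\ZZ\text{ and }|x_j|<\eta.$$
Then $x_j\geq 0$ for all $j$.
\end{proposition}

\begin{proof}
Choose $\rho>0$ such that $3\rho$ is smaller than all positive elements of $\Lambda$, and smaller than the distance between any two elements of $S+\ZZ$. Apply Lemma~\ref{dioph} to the vector whose entries are the elements of $S$, with $\delta=\rho/(2M)$. For $s\in S+\ZZ$, let $w_i(s)$ be the integer nearest to $q_is$. Thus
\begin{equation}\label{eq_zeta}
|q_is-w_i(s)|<\frac{\rho}{2M}\qquad\text{and}\qquad\sum_i\tau_i\big(q_is-w_i(s)\big)=0.
\end{equation}
We take $\eta<\rho/(2M\max_iq_i)$ so small that $\Lambda$ does not meet any of the intervals $(1-s,1-s+\eta)$, for $s\in S+\ZZ$. This is possible by the DCC.

Consider a log resolution as in the statement. Since $a_j\geq 0$, we have $s_j\geq 0$. Let $I$ be the set of those $j$ such that $E_j$ is exceptional and $s_j>0$. Put $d_j=1-\rho$ for $j\in I$, and $d_j=\rho$ for $j\notin I$. With the notation in (\ref{eq_c}), there are three cases.
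\begin{itemize}
\item If $j\in I$, then $c_j=a_j-\rho>0$.
\item If $E_j$ is exceptional and $s_j=0$, then $c_j<\eta+\rho-1<0$, and $x_j=a_j\geq 0$.
\item If $E_j$ is not exceptional, then $1-a_j$ is a positive element of $\Lambda$. Hence $c_j=\rho-(1-a_j)<0$, and $x_j\geq 0$ by the choice of $\eta$.
\end{itemize}
Therefore $\Delta$ is admissible, and $x_j\geq 0$ whenever $c_j\leq 0$.

Since $K_Y+E\equiv\sum_ja_jE_j$, the Cartier divisor
$$L_i=q_i(K_Y+E)-\sum_jw_i(s_j)E_j$$
is numerically equivalent over $X$ to
$$Z_i=\sum_j\big(q_is_j-w_i(s_j)+q_ix_j\big)E_j.$$
The coefficients of $MZ_i$ have absolute value $<\rho$, so each $L_i$ is small, with $\lambda=0$. By (\ref{eq_zeta}), we have
$$\sum_i\tau_iL_i\equiv\Big(\sum_i\tau_iq_i\Big)\cdot\sum_jx_jE_j.$$
We conclude by Proposition~\ref{key} iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that i) fails. We then have pairs $(X_m,B_m)$, with log resolutions $\pi_m$ as in the theorem, and a log discrepancy $\alpha_m$ of $\pi_m$ for each $m$, such that $(\alpha_m)_m$ increases strictly to a real number $\alpha$. List the classes of the log discrepancies of $\pi_m$ as a vector in $(\RR/\ZZ)^N$, allowing repetitions. After passing to a subsequence, these vectors converge. Let $S\subset[0,1)$ consist of $0$ and of the representatives of the entries of the limit. Note that $\alpha\in S+\ZZ$.

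Let $\eta$ be given by Proposition~\ref{gap}. For $m\gg 0$, all log discrepancies of $\pi_m$ are at distance $<\eta$ from $S+\ZZ$, and $|\alpha_m-\alpha|<\eta$. The proposition gives $\alpha_m\geq\alpha$, a contradiction.

For ii), we recall how $\mld_p(X,B)$ is read off from a log resolution. Let $P$ be a divisor over $X$ whose center $T$ on $Y$ has codimension $c$, and let $J=\{j\mid T\subseteq E_j\}$. Complete the equations of the $E_j$, for $j\in J$, to a regular system of parameters $y_1,\ldots,y_c$ at the generic point of $T$. The log discrepancy of $P$ with respect to $Y$ is at least $\sum_i\ord_P(y_i)$. Since all $a_j\geq 0$, its log discrepancy with respect to $(X,B)$ is at least
$$\sum_{j\in J}a_j+(c-|J|),$$
and the divisor obtained by blowing up $T$ achieves this value. Hence $\mld_p(X,B)$ is the sum of at most $n$ of the $a_j$ and of an integer between $0$ and $n$.

We also have $\mld_p(X,B)\leq n$, by Cor.~1.4 in \cite{Lan}. Thus in any sequence of such sums the terms are bounded. By i), we may pass to a subsequence along which the number of terms is constant and each term is nonincreasing. The sequence can therefore not be strictly increasing.
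\end{proof}

\begin{remark}
The preprint \cite{Lan} is used only to exclude unbounded sequences of minimal log discrepancies. If the $a_j$ take at most $N$ values, rather than $N$ values modulo $\ZZ$, then Theorem~\ref{bounds} i) can be used instead. In that case the set of all $a_j$ itself satisfies the ACC.
\end{remark}

\begin{remark}
Part i) of Theorem~\ref{main} is false without the bound $N$. Consider the surface singularity resolved by a chain of $m$ smooth rational curves, with self-intersections $-3,-2,\ldots,-2$. Then $a_j=(m+j)/(2m+1)$, and $a_m$ increases to $1$ as $m$ grows. A proof of the full conjecture must therefore use that the divisor computes a minimal log discrepancy. Our argument does not use this.
\end{remark}

\section{Jumping numbers on arbitrary varieties}

Fix a log resolution of $(X,\fra)$, with $\dim(X)=n$, and write $F=\sum_jm_jE_j$ and $G=\sum_jg_jE_j$. After increasing the $g_j$ by small rational numbers, we may assume that the ratios $u_j=g_j/m_j$, for $m_j>0$, are positive and distinct. For rational $t>0$ and $u\geq 0$, put
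$$F(t,u)=\lfloor tF+\delta(G-uF)\rfloor,\qquad\text{for }0<\delta\ll 1.$$
Explicitly, $F(t,u)$ is obtained from $\lfloor tF\rfloor$ by subtracting those $E_j$ with $m_j>0$, $tm_j\in\ZZ$, and $u_j<u$. The divisor $-(t-\delta u)F-\delta G$ is $\pi$-ample, so the relative Kawamata--Viehweg Vanishing Theorem gives
\begin{equation}\label{eq_van}
R^i\pi_*\cO_Y(K_Y-F(t,u))=0\quad\text{for }i>0.
\end{equation}
As $u$ increases from $0$ to $\infty$, the sheaves $\pi_*\cO_Y(K_Y-F(t,u))$ increase from $\cJ(\omega_X,\fra^t)$ to $\cJ(\omega_X,\fra^{t-\epsilon})$, where $0<\epsilon\ll 1$.

Suppose that $E_0$ is a component of $F$ with $tm_0\in\ZZ$, and let
$$\mathcal{L}_{E_0}(t)=\cO_{E_0}\big(K_Y+E_0-F(t,u_0)\big).$$
For $u$ slightly larger than $u_0$, we have $F(t,u)=F(t,u_0)-E_0$. It follows from (\ref{eq_van}) that $\mathcal{L}_{E_0}(t)$ has no higher direct images, and that the sheaves $\pi_*\mathcal{L}_{E_0}(t)$ are the successive quotients of the above filtration. Each of them is torsion-free on $\pi(E_0)$. Let $\Phi$ denote the generic fiber of $E_0\to\pi(E_0)$. We say that $E_0$ \emph{detects} $t$ if $tm_0\in\ZZ$ and
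$$\chi\big(\Phi,\mathcal{L}_{E_0}(t)\big)\neq 0.$$
We have shown that $t$ is a jumping number if and only if some component of $F$ detects it. This is a variant of the notion of a divisor contributing a jumping number (see \cite{Tuc}).

\begin{lemma}\label{progression}
Suppose that $E_0$ detects $t$. Let $\sigma<0$ be a rational number, and put $t_k=t+k\sigma$. Assume that the following hold for $0\leq k\leq n+\ell-1$.
\begin{enumerate}
\item[i)] We have $t_k>0$.
\item[ii)] For every component $E_j$ of $F$ meeting $E_0$, including $E_0$ itself, we have
$\lfloor t_km_j\rfloor=\lfloor tm_j\rfloor+kb_j$ for an integer $b_j$ independent of $k$. Furthermore, $t_km_j\in\ZZ$ if and only if $tm_j\in\ZZ$.
\end{enumerate}
Then there are at least $\ell$ jumping numbers smaller than $t$.
\end{lemma}

\begin{proof}
Let $W=\sum_jb_jE_j$, the sum being over the components in ii). The other components of $F$ have trivial restriction to $E_0$, hence
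$$\mathcal{L}_{E_0}(t_k)\simeq\mathcal{L}_{E_0}(t)\otimes\cO_{E_0}(-kW).$$
The Euler characteristic of the right-hand side on $\Phi$ is a polynomial in $k$ of degree at most $n-1$, which is nonzero at $k=0$. It is thus nonzero for at least $\ell$ of the integers $k=1,\ldots,n+\ell-1$, and $E_0$ detects the corresponding $t_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jump}]
Put $h=n+\ell-1$. Lemma~\ref{progression} with $\sigma=-1$ shows that an $\ell$-th jumping number is at most $h$. Suppose that we have a strictly increasing sequence $(t^{(i)})_i$ of $\ell$-th jumping numbers as in the theorem, and let $c$ be its limit.

For each $i$, choose a component $E_0$ detecting $t^{(i)}$. The fractional parts of the numbers $t^{(i)}m_j$, for the components $E_j$ of $F$ meeting $E_0$, can be listed as $f_1^{(i)},\ldots,f_N^{(i)}$. After passing to a subsequence, we may assume that $f_r^{(i)}$ converges to some $f_r\in[0,1]$, for every $r$. Choose $\delta\in(0,1/2)$ such that $h\delta<c$, and such that $h\delta<\min\{f_r,1-f_r\}$ whenever $0<f_r<1$.

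Apply Lemma~\ref{dioph} to $(c,f_1,\ldots,f_N)$. Since the errors there have a vanishing positive combination, one of them has nonpositive first entry. We thus get a positive integer $q$ and integers $w,w_1,\ldots,w_N$, all independent of $i$, with
$$-\delta<qc-w\leq 0\qquad\text{and}\qquad|qf_r-w_r|<\delta\ \text{ for all }r.$$
Let us take $i\gg 0$, and write $t=t^{(i)}$ and $\sigma=qt-w$. As $t<c$, we have $-\delta<\sigma<0$, and condition i) in Lemma~\ref{progression} holds.

To check ii), consider a component $E_j$ meeting $E_0$, and let $f=f_r^{(i)}$ be the fractional part of $tm_j$. Put $\zeta=qf-w_r$. Then $b_j=\sigma m_j-\zeta$ is an integer, and
$$t_km_j=\lfloor tm_j\rfloor+kb_j+(f+k\zeta).$$
It is therefore enough to show that for $0\leq k\leq h$, the number $f+k\zeta$ lies in $[0,1)$, and that it vanishes if and only if $f$ does.
\begin{itemize}
\item If $0<f_r<1$, then $f+k\zeta\in(0,1)$ by the choice of $\delta$.
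\item If $f_r=0$, then $w_r=0$. Hence $f+k\zeta=(1+kq)f$, and $f$ is close to $0$.
\item If $f_r=1$, then $w_r=q$. Hence $f+k\zeta=1-(1+kq)(1-f)$, and $1-f$ is positive and close to $0$.
\end{itemize}
In each case the assertion holds for $i\gg 0$. Lemma~\ref{progression} now gives $\ell$ jumping numbers below $t$, contradicting the fact that $t$ is the $\ell$-th one.
\end{proof}

\end{document}
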